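\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\mco}{\operatorname{mco}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\problem}[3]{\par\medskip\noindent\fbox{\parbox{.96\textwidth}{\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3}}\par\medskip}

\title{Directed Component Order Connectivity:\\ Faster Algorithms and a Lower Bound without ETH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Directed Component Order Connectivity problem (DCOC) asks whether at most $k$ vertices can be deleted from an $n$-vertex digraph so that no strong component has more than $\ell$ vertices. Bang-Jensen, Eiben, Gutin, Wahlstr\"om and Yeo solved DCOC on semicomplete digraphs in time $O(2^{16k}kn^2)$, for arbitrary $\ell$. We improve this to $2^{k+O(\log^2k)}n^2$ and, with a larger polynomial factor, to $1.466^kn^{O(1)}$. The second bound holds for all digraphs of bounded independence number. We also prove that, even on tournaments, there is no $2^{o(k)}n^{O(1)}$ algorithm unless $\mathrm{FPT}=\mathrm{W}[1]$. This lower bound was previously known only under the Exponential Time Hypothesis (ETH). Finally, we show that the base of the exponential can be brought arbitrarily close to $1$ if and only if the same is possible for Boolean constraint satisfaction with truth tables, parameterized by total arity.
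\end{abstract}

\section{Introduction}

One way to measure the robustness of a directed network is to ask how many nodes must fail before all groups of mutually reachable nodes are small. Write $\mco(D)$ for the maximum order of a strong component of a digraph $D$. We study the following problem.

\problem{Directed Component Order Connectivity (DCOC)}{A digraph $D=(V,A)$ on $n$ vertices and positive integers $k,\ell$.}{Is there a set $X\subseteq V$ with $|X|\le k$ and $\mco(D-X)\le\ell$?}

The case $\ell=1$ is \textsc{Directed Feedback Vertex Set}. DCOC is fixed-parameter tractable for the parameter $k+\ell$ \cite{GMM}, and faster algorithms were given in \cite{BEGWY,NRSS}. For the parameter $k$ alone, its undirected version is already W[1]-hard \cite{DDH}, so the input has to be restricted.

The main theorem of Bang-Jensen, Eiben, Gutin, Wahlstr\"om and Yeo \cite{BEGWY} states that DCOC on semicomplete digraphs can be solved in time $O(2^{16k}kn^2)$. They also showed that deterministic algorithms need time $\Omega(n^2)$, and that ETH excludes time $2^{o(k)}n^{O(1)}$. We know of no later improvement for unrestricted $\ell$.

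More is known when $\ell$ is fixed. Kumar and Lokshtanov \cite{KL} obtained $O^*(1.6181^k)$ for $\ell=1$ on tournaments. For fixed $\ell$, DCOC on semicomplete digraphs is a \textsc{Hitting Set} problem with sets of bounded size. Such problems are among those treated in the recent preprint of Kundu et al.\ \cite{After} on subexponential parameterized algorithms ``after ETH''. We do not use that work, and we claim no record for fixed $\ell$. It does, however, raise the question of whether DCOC with unrestricted $\ell$ is subexponential too.

Our results are listed in Table~\ref{tab}. All algorithms are deterministic, and $\ell$ is part of the input. The first improves the theorem of \cite{BEGWY} while keeping the optimal factor $n^2$. The second lowers the base to $1.466$ and needs only a bound on the independence number. Its polynomial factor has a large degree, which we have not tried to optimize. Since one may assume $k<n-\ell$, both bounds also hold with $n-\ell$ in place of $k$. The lower bound answers the question above in the negative, unless $\mathrm{FPT}=\mathrm W[1]$. Recall that ETH implies $\mathrm{FPT}\ne\mathrm W[1]$, so our assumption is the weaker one.

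\begin{table}[ht]
\centering
\caption{DCOC parameterized by $k$}\label{tab}
\medskip
\begin{tabular}{|l|l|l|}\hline
 & Bang-Jensen et al.\ \cite{BEGWY} & this paper\\ \hline
semicomplete digraphs & $O(2^{16k}kn^2)$ & $2^{k+O(\log^2k)}n^2$ (Thm.~\ref{thm:quad})\\
 & & $O^*(1.466^k)$ (Thm.~\ref{thm:main})\\
bounded independence number & -- & $O^*(1.466^k)$ (Thm.~\ref{thm:main})\\
no $O^*(2^{o(k)})$ on tournaments & unless ETH fails & unless $\mathrm{FPT}=\mathrm W[1]$ (Thm.~\ref{thm:lower})\\ \hline
\end{tabular}
\end{table}

We do not determine the optimal base. Theorem~\ref{thm:equiv} shows that its infimum is $1$ exactly when the same is true for a basic constraint satisfaction problem. In particular, an algorithm finding $K$-cliques in $\nu$-vertex graphs in time $\nu^{o(K)}$ would give $O^*((1+\varepsilon)^k)$ for every $\varepsilon>0$, with a polynomial factor depending on $\varepsilon$.

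Several ideas come from earlier work. Degrees are used to locate separations in \cite{BEGWY,Pil}. We add small dominating sets, in the spirit of Yannakakis' separation of cliques from stable sets \cite{Yan}. Arc cuts in digraphs of bounded independence number were enumerated in \cite{MSSZ}. Our second algorithm follows the outline of Kumar and Lokshtanov \cite{KL}: guess a division into blocks, branch on the backward arcs, and treat the sparse remainder by dividing the blocks. They start from a kernel and branch until the backward arcs form a matching. We work without a kernel and stop at paths and cycles, which we handle by a coding argument.

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:split} constructs the set families on which both algorithms rest. Sections~\ref{sec:quad} and~\ref{sec:main} give the algorithms. Section~\ref{sec:lower} contains the lower bound and the equivalence, and Section~\ref{sec:con} concludes.

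\section{Preliminaries}\label{sec:pre}

\subsection{Graph and Digraph Terminology}

A digraph is \textbf{semicomplete} if every two vertices are joined by at least one arc. Its \textbf{independence number} is that of its underlying graph, so semicomplete digraphs are those of independence number $1$. The set $N^-[Q]$ consists of $Q$ and all in-neighbours of its vertices. Logarithms are binary, and $x^+=\max\{x,0\}$.

For $W\subseteq V$, let $\opt(W)$ be the minimum size of a set $X\subseteq W$ with $\mco(D[W]-X)\le\ell$. Such a set $X$, of any size, is a \textbf{solution} for $W$. Strong components are always listed so that no arc goes from a later component to an earlier one.

A \textbf{separation} of $D$ is a pair $(L,R)$ of disjoint vertex sets with no arc from $R$ to $L$. Its \textbf{separator} is $S=V\setminus(L\cup R)$ and its \textbf{order} is $|S|$. It is \textbf{maximal} if no vertex of $S$ can be added to $L$ or $R$. This means that every vertex of $S$ has an in-neighbour in $R$ and an out-neighbour in $L$. A set $F$ \textbf{splits} $(L,R)$ if $L\subseteq F\subseteq V\setminus R$.

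Let $B_F$ be the undirected graph on $V$ whose edges are the arcs from $V\setminus F$ to $F$. If $F$ splits $(L,R)$, then $L=F\setminus S$ and $S$ is a vertex cover of $B_F$. If the separation is maximal, this cover is inclusion-minimal.

Branching on an uncovered edge lists at most $2^s$ vertex covers of size at most $s$ of a given graph, among them all minimal covers of size at most $s$. We call this the \textbf{search tree with budget $s$}. A vertex belongs to a minimal vertex cover if and only if it has a neighbour outside the cover.

\subsection{Parameterized Complexity and Probability}

We follow \cite{Cygan,FG}. The notation $O^*$ hides polynomial factors. As usual, $o(k)$ in a lower bound means $k/s(k)$ for a computable, nondecreasing and unbounded function $s$. Digraphs are given by adjacency matrices, and we work on a word RAM.

We use McDiarmid's inequality \cite{McD}. Let $Z$ be a function of independent random variables such that changing the $i$th variable changes $Z$ by at most $c_i$. Then $\Pr(Z\ge\mathbb EZ+t)\le\exp(-2t^2/\sum_ic_i^2)$ for $t>0$.

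\section{Splitting Families}\label{sec:split}

A family $\cF\subseteq2^V$ is \textbf{$k$-splitting} if every separation of order at most $k$ is split by one of its members. Such a family contains $\emptyset$ and $V$, which are the only sets splitting $(\emptyset,V)$ and $(V,\emptyset)$. A digraph may have exponentially many separations of order $k$, but in our digraphs far fewer sets suffice to split them. Let $k\ge2$.

\begin{lemma}\label{lem:semi}
Every semicomplete digraph has a $k$-splitting family of size $2^{O(\log^2k)}n$, computable in time $O(n^2)+2^{O(\log^2k)}n$. For a suitable ordering of $V$, each member consists of an initial segment and some of the next $5k$ vertices.
\end{lemma}
\begin{proof}
Fix a spanning tournament $D_0$ of $D$. In this proof, degrees and neighbourhoods refer to $D_0$. Order $V$ by in-degree, and for $0\le t\le n$ put
\[I_t=\{v:d^-(v)<t\},\qquad W_t=\{v:t\le d^-(v)<t+k\}.\]
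For every $t$ with $|W_t|\le5k$ and every $Q\subseteq W_t$ with $|Q|\le\log(2k)$, include the set $I_t\cup(W_t\cap N^-[Q])$ in the family. It is stored as $t$ and a list of at most $5k$ vertices. The bounds on size and time follow.

Let $(L,R)$ be a separation of order at most $k$, and let $t=|L|$. All arcs between $L$ and $R$ go from $L$ to $R$. Hence $L\subseteq I_t\cup W_t$ and $R\cap I_t=\emptyset$. A vertex of $L\cap W_t$ has at least $t-k$ in-neighbours in $L$, and so at most $k-1$ out-neighbours in $L$. A vertex of $R\cap W_t$ has at most $k-1$ in-neighbours in $R$. Counting arcs shows that each of $L\cap W_t$ and $R\cap W_t$ has at most $2k-1$ vertices. Thus $|W_t|\le5k$.

In a tournament on $p$ vertices, removing the closed in-neighbourhood of a vertex of maximum in-degree at least halves $p+1$. Repeating this in $L\cap W_t$ gives $Q\subseteq L\cap W_t$ with $|Q|\le\log(2k)$ and $L\cap W_t\subseteq N^-[Q]$. Since $N^-[Q]$ avoids $R$, the corresponding member splits $(L,R)$.
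\end{proof}

\begin{lemma}\label{lem:alpha}
Fix $\alpha$. For a digraph of independence number at most $\alpha$, a $k$-splitting family can be listed in time $2^{O(\log^2k)}n^{O(1)}$.
\end{lemma}
\begin{proof}
By Tur\'an's theorem, a digraph on $p\ge1$ vertices with independence number at most $a$ has average in-degree at least $(p/a-1)/2$. Therefore
\begin{equation}\label{eq:turan}
\text{it has a vertex $u$ with }|N^-[u]|>p/(2a).
\end{equation}
Let $\cl(Q)$ be obtained from $N^-[Q]$ by repeatedly adding vertices that have more than $k$ out-neighbours in the current set. Put $g_0=0$ and $g_a=2a(g_{a-1}+k)$, so that $g_\alpha=O(k)$.

We claim that if $D[W]$ has independence number at most $a$, then some $Q\subseteq W$ with $|Q|\le a$ satisfies $|W\setminus\cl(Q)|\le g_a$. This is trivial for $a=0$. For $a\ge1$, choose $Q\subseteq W$ of size at most $a$ so that $U=W\setminus\cl(Q)$ is smallest, and assume $U\neq\emptyset$. Take $u$ by applying \eqref{eq:turan} to $D[U]$. The non-neighbours of $u$ in $W\setminus\{u\}$ induce a digraph of independence number at most $a-1$. Let $Q'$ be the set given for them by induction.

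Apart from at most $g_{a-1}$ of these non-neighbours, every vertex of $W\setminus\cl(Q'\cup\{u\})$ is an out-neighbour of $u$ outside $N^-[u]$. As $u\notin\cl(Q)$, at most $k$ such vertices lie in $\cl(Q)$, and the others lie in $U\setminus N^-[u]$. By the choice of $Q$,
\[|U|\le g_{a-1}+k+|U|-|U|/(2a),\]
which proves the claim.

Let $\cl'$ be the same operator in the reverse digraph. Consider all $Q_1,Q_2\subseteq V$ of size at most $\alpha$ for which $W=V\setminus(\cl(Q_1)\cup\cl'(Q_2))$ has at most $2g_\alpha+k$ vertices. For each $Q\subseteq W$ with $|Q|\le\lceil2\alpha\ln g_\alpha\rceil$, list the set $\cl(Q_1)\cup N^-[Q]$. This takes the stated time.

Let $(L,R)$ be a separation of order at most $k$. Choose $Q_1\subseteq L$ and $Q_2\subseteq R$ by the claim and its reverse. The set $\cl(Q_1)$ avoids $R$, because the first vertex of $R$ to enter it would have an out-neighbour in $L$. Likewise $\cl'(Q_2)$ avoids $L$. Hence $|W|\le2g_\alpha+k$, and $L\setminus\cl(Q_1)$ is a subset of $W$ of size at most $g_\alpha$. Repeated use of \eqref{eq:turan} covers this subset by $N^-[Q]$, for a set $Q\subseteq L\cap W$ of the allowed size. The listed set then splits $(L,R)$.
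\end{proof}

\section{A Quadratic-Time Algorithm}\label{sec:quad}

Our first algorithm removes strong components from last to first. A state whose separator has size $s$ is one of about $2^s$ possibilities per member of a splitting family. It leaves a budget of only $k-s$ for the next move, so the two factors multiply to $2^k$.

\begin{theorem}\label{thm:quad}
DCOC can be solved in time $2^{k+O(\log^2k)}n^2$ on semicomplete digraphs. For fixed $\alpha$, it can be solved in time $2^{k+O(\log^2k)}n^{O(1)}$ on digraphs of independence number at most $\alpha$.
\end{theorem}
\begin{proof}
We compute $\opt(V)$ whenever it is at most $k$, so we may assume $k\ge2$. Let $\cF$ be the family from Lemma~\ref{lem:semi} or~\ref{lem:alpha}.

\paragraph{Algorithm.}
For each $F\in\cF$, each $0\le s\le k$, and each cover $S$ produced by the search tree on $B_F$ with budget $s$, create a record $(U,s)$ with $U=F\setminus S$. Initialize $f(U)=(|U|-\ell)^+$.

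Process the records by increasing $|U|$. For a record $(U,s)$ and each $F'\in\cF$, run the search tree on $B_{F'}[U]$ with budget $k-s$. Each resulting cover $T$ gives a separation $(L,C)$ of $D[U]$, where $L=(U\cap F')\setminus T$ and $C=U\setminus(F'\cup T)$. If $L\ne U$ and $L$ has a record, set
\[f(U)\leftarrow\min\{f(U),\ f(L)+|T|+(|C|-\ell)^+\}.\]
There are at most $\sum_s|\cF|2^s\cdot|\cF|2^{k-s}=(k+1)2^k|\cF|^2$ updates.

\paragraph{Correctness.}
Every update describes a solution, so $f(U)\ge\opt(U)$. We prove by induction on $|U|$ that $f(U)=\opt(U)$ whenever $(U,R)$ is a maximal separation of $D$ of order $s$ with $s+\opt(U)\le k$. The case $(U,R)=(V,\emptyset)$ is what we need.

The record $(U,s)$ exists, since the separator $S$ is a minimal cover of some $B_F$ with $U=F\setminus S$. Let $X$ be a minimum solution for $U$. If $D[U]-X$ has at most one strong component, the initial value of $f(U)$ is optimal. Otherwise the last component and the union of the earlier ones form a separation of $D[U]$. Extend it to a maximal separation $(L,C)$ of $D[U]$, with the last component in $C$. Its separator $T$ is contained in $X$, and
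\[\opt(U)=|X\cap L|+|T|+|X\cap C|\ge\opt(L)+|T|+(|C|-\ell)^+ .\]
The pair $(L,C\cup R)$ is a separation of $D$ with separator $S\cup T$, of size at most $k$. Some $F'\in\cF$ splits it. Then $T$ is a minimal cover of $B_{F'}[U]$ of size at most $k-s$, so the algorithm considers $T$.

Every vertex of $S\cup T$ has an in-neighbour in $C\cup R$. Thus extending $(L,C\cup R)$ to a maximal separation leaves $L$ unchanged. Its order $s'$ satisfies $s'+\opt(L)\le s+|T|+\opt(L)\le k$. By induction $f(L)=\opt(L)$, and the update gives $f(U)=\opt(U)$.

\paragraph{Running time.}
The bound for fixed $\alpha$ is now clear. For semicomplete digraphs we must spend only $k^{O(1)}$ time per update.

Sweep through the initial segments of the ordering in Lemma~\ref{lem:semi}, maintaining the edge list of $B_I$ for the current segment $I$. Moving a vertex to the other side takes time $O(n)$, and each $F$ is at most $5k$ moves from a segment. Discard $F$ if $B_F$ has more than $kn$ edges. Otherwise apply Buss' rule \cite{BG}: store the set $J_F$ of vertices of degree greater than $k$ and the edge set $E_F$ of $B_F-J_F$. Discard $F$ if $|J_F|>k$ or $|E_F|>k^2$. A discarded graph has no cover of size $k$. This preprocessing takes time $O(n^2+|\cF|kn)$.

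Every cover of $B_F$ of size at most $k$ contains $J_F$. To create records, it therefore suffices to start with $J_F$ and search in $E_F$. In the correctness proof, $S\cup T$ is a cover of $B_{F'}$ of size at most $k$. So for updates it suffices to start with $J_{F'}\cap U$ and to search, with budget $k-s$, in the edges of $E_{F'}$ inside $U$.

All the sets $F,U,L$ differ from an initial segment in $O(k)$ vertices. Store each by its size and its symmetric difference with the initial segment of that size. Only $2^{O(k)}$ sets of any given size have records, so we keep one balanced search tree for each size. Set operations and look-ups then take time $k^{O(1)}$. The total is $2^k|\cF|^2k^{O(1)}=2^{k+O(\log^2k)}n^2$.
\end{proof}

\section{Lowering the Base to $1.466$}\label{sec:main}

We begin with an outline. We guess a constant number of members of a splitting family, and these divide $V$ into blocks. A solution must cover all backward arcs between blocks, and its other requirements are local to the blocks. Branching reduces the graph of backward arcs to paths and cycles. We then run a dynamic program over the blocks, in an order unrelated to their order in $D$. For a random order, the information that has to pass each stage has a short description.

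\subsection{Reduction to Vertex Cover with Local Constraints}

A \textbf{local cover instance} consists of a graph $H$, a partition of $V(H)$ into independent sets called \textbf{parts}, and a family $\cA_P\subseteq2^P$ for every part $P$. The families are closed under taking subsets and are given by tables. A vertex cover $Y$ of $H$ is \textbf{feasible} if $Y\cap P\in\cA_P$ for every part $P$.

Throughout this section $1/\delta$ is a positive integer and $k<n$.

\begin{lemma}\label{lem:blocks}
Let $\cF$ be $k$-splitting, and let $X$ be a solution for $V$ with $|X|\le k$. There are $F^1,\dots,F^q\in\cF$, with $q\le2/\delta^2$ and $F^q=V$, such that the \textbf{blocks} $V_j=F^j\setminus\bigcup_{i<j}F^i$ satisfy:
\begin{enumerate}
\item every arc from a later block to an earlier block has an end in $X$;
\item every block is \textbf{light}, meaning $|V_j\cap X|\le\delta^2k$, or \textbf{plain}, meaning $|V_j\setminus X|\le\ell$.
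\end{enumerate}
\end{lemma}
\begin{proof}
Let $C_1,\dots,C_r$ be the strong components of $D-X$. Choose $F_i\in\cF$ splitting $(C_1\cup\dots\cup C_i,\ C_{i+1}\cup\dots\cup C_r)$, with $F_0=\emptyset$ and $F_r=V$. We build the sequence greedily. We maintain an index $i$, initially $0$, such that the union $U$ of the chosen sets contains $F_i$ and satisfies $U\setminus X=C_1\cup\dots\cup C_i$.

If no $h>i$ has $|(F_h\setminus U)\cap X|>\delta^2k$, append $V$ and stop. The last block is then light. Otherwise take the least such $h$, append $F_{h-1}$ and $F_h$, and set $i=h$. The first new block is light, and possibly empty. The second is plain, as its vertices outside $X$ form $C_h$. Such a round adds more than $\delta^2k$ vertices of $X$ to $U$, so there are fewer than $1/\delta^2$ rounds. The first property holds because the components are assigned to blocks in order.
\end{proof}

For an integer $\Delta\ge3$, let $\psi_\Delta>1$ be defined by $\psi_\Delta^{-1}+\psi_\Delta^{-\Delta}=1$. Then $\psi_\Delta\to1$ as $\Delta\to\infty$, and $\psi:=\psi_3=1.46557\ldots$

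\begin{lemma}\label{lem:reduce}
Fix $\alpha$, $\Delta\ge3$ and $\eta>0$. The following holds for every sufficiently small fixed $\delta$. Given an instance of DCOC with independence number at most $\alpha$ and $k\ge\delta^{-2}$, we can generate, in time $O^*(\psi_\Delta^k2^{\eta k})$, local cover instances labelled by integers $0\le b\le k$ such that:
\begin{enumerate}
\item each graph $H$ has maximum degree less than $\Delta$, no isolated vertices and at most $\Delta k$ vertices, and there are at most $3/\delta^2$ parts, each of size at most $\delta k$;
\item $O^*(\psi_\Delta^{k-b}2^{\eta k})$ instances have label $b$;
\item if $\opt(V)\le k$, then some instance has a feasible cover of size at most its label;
\item if some instance has a feasible cover, of any size, then $\opt(V)\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}
To guess means to try all possibilities. We describe the correct guesses for a solution $X$ of size at most $k$, if one exists.

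\paragraph{Step 1: blocks.}
Guess the blocks of Lemma~\ref{lem:blocks}, using the family of Lemma~\ref{lem:alpha}. Declare each block light or plain, and guess $k_j=|X\cap V_j|$. We require $\sum k_j\le k$, with $k_j\le\delta^2k$ for light blocks and $|V_j|-k_j\le\ell$ for plain blocks. There are $2^{O(\log^2k)}n^{O(1)}$ possibilities.

Let $G$ be the undirected graph of the arcs from later to earlier blocks. Call $Y\subseteq V$ \textbf{admissible} if
\[|Y\cap V_j|+\opt(V_j\setminus Y)\le k_j\qquad\text{for all }j.\]
Subsets of admissible sets are admissible. For a plain block, the condition is equivalent to $|Y\cap V_j|\le k_j$. For a light block, Theorem~\ref{thm:quad} tests it in time $O^*(4^{\delta^2k})$.

For the correct guess, $X$ is an admissible cover of $G$. Conversely, if $Y$ is an admissible cover of $G$, then every strong component of $D-Y$ lies in one block. Hence $\opt(V)\le\sum k_j\le k$.

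\paragraph{Step 2: branching.}
Start with $Y_0=\emptyset$. While $G-Y_0$ has a vertex $v$ of degree at least $\Delta$, branch by adding to $Y_0$ either $v$ or all its neighbours in $G-Y_0$. Abandon a branch when $|Y_0|>k$. Give a node the weight $\psi_\Delta^{-|Y_0|}$. The weights of its children sum to at most its own, so at most $\psi_\Delta^a$ nodes have $|Y_0|=a$.

At a leaf, set $b=k-|Y_0|$. From now on, $H$ denotes $G-Y_0$ without its isolated vertices, for the current $Y_0$. On the correct branch $Y_0\subseteq X$, so $H$ has a cover of size at most $b$. We may therefore discard the leaf if $|V(H)|>\Delta k$.

\paragraph{Step 3: crowded blocks.}
Call a light block crowded if it contains more than $\delta k$ vertices of $H$. There are at most $\Delta/\delta$ crowded blocks, and together they contain at most $\Delta\delta k$ vertices of $X$. Let $W$ be the set of vertices of $H$ in these blocks, and guess $W\cap X$. The number of possibilities is at most
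\[\sum_{i\le\Delta\delta k}\binom{\Delta k}{i}\le2^{\Delta h(\delta)k},\]
where $h$ is the binary entropy function. Add to $Y_0$ the guessed set and all neighbours in $H$ of the other vertices of $W$. For the correct guess, we still have $Y_0\subseteq X$. Update $H$; it now has no vertex in a crowded block. Discard the guess unless $Y_0$ is admissible.

\paragraph{Step 4: parts.}
For a light block $V_j$, let $P=V_j\cap V(H)$ be a part. Let $\cA_P$ consist of the sets $Y\subseteq P$ for which $Y_0\cup Y$ is admissible. This table is computed in time $O^*(2^{\delta k}4^{\delta^2k})$.

For a plain block $V_j$, divide $V_j\cap V(H)$ into as few parts of size at most $\delta k$ as possible. For each of them guess $b_P=|X\cap P|$, subject to $|Y_0\cap V_j|+\sum_{P\subseteq V_j}b_P\le k_j$. Let $\cA_P$ consist of the subsets of $P$ of size at most $b_P$.

Omit empty parts and output the instance with label $b$. For small $\delta$ there are at most $2/\delta^2+2\Delta/\delta\le3/\delta^2$ parts, so this step makes $k^{O(1)}$ guesses.

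If $Y$ is feasible, then $Y_0\cup Y$ is an admissible cover of $G$. For the correct guesses, $X\cap V(H)$ is feasible and has size at most $b$. Finally, all factors other than the one from Step~2 multiply to $O^*(2^{\eta k})$ when $\delta$ is small.
\end{proof}

\subsection{Paths and Cycles}

In this subsection $H$ is the graph of a local cover instance. It has maximum degree at most $2$ and no isolated vertices. For a union $U$ of parts and a vertex cover $Y$, define the \textbf{trace}
\[\tr_U(Y)=N_H(U\setminus Y)\setminus U .\]
These are the vertices outside $U$ that are forced into $Y$ by the choices made inside $U$. Put $\lambda=\log\psi>0.551$.

\begin{lemma}\label{lem:code}
There is a cost $\kappa(U,Y)\ge0$, defined for every union $U$ of parts and every minimal vertex cover $Y$, with the following properties.
\begin{enumerate}
\item[(a)] Given $U$ and an integer $\beta\ge0$, we can list in time $2^\beta|V(H)|^{O(1)}$ at most $2^\beta$ sets, among them $\tr_U(Y)$ for every $Y$ with $\kappa(U,Y)\le\beta$.
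\item[(b)] Adding a part $P$ to $U$ changes $\kappa(U,Y)$ by at most $24|P|$.
\item[(c)] If each part is put in $U$ independently with the same probability $\tau\in[0,1]$, then $\mathbb E\,\kappa(U,Y)\le\lambda|Y|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Orient each component of $H$ as a directed path or cycle. An edge is \textbf{cut} if exactly one of its ends is in $U$. A \textbf{run} is a component of the graph formed by the cut edges. A vertex is \textbf{watched} if it meets two cut edges, or if it is the end in $U$ of a one-edge run. The \textbf{status} of a vertex says whether it is in $Y$.

The statuses of the watched vertices determine the trace. Indeed, let $w\notin U$. If $w$ meets two cut edges, then by minimality it is in the trace exactly when $w\in Y$. If $w$ meets exactly one cut edge $uw$, then $u$ is watched, and $w$ is in the trace exactly when $u\notin Y$. If $w$ meets no cut edge, it is not in the trace.

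\paragraph{A random experiment.}
We guess these statuses at random. Call a vertex of degree $2$ \textbf{tied} if its two neighbours lie in the same part. For an edge $e=vw$ with both ends of degree $2$, put $\pi_e=1/5$ if neither end is tied and $\pi_e=1/2$ otherwise. A \textbf{step} along $e$ guesses the status of $w$ from the one guessed for $v$. If $v\notin Y$, it guesses $w\in Y$. If $v\in Y$, it guesses $w\in Y$ with probability $\pi_e$.

On a component that is a $4$-cycle, choose one of its two minimal covers by a fair coin. In the other components, treat the runs independently as follows.
\begin{itemize}
\item If the run is a path, an \textbf{opening} guesses the status of its first watched vertex by a fair coin. The other watched vertices are guessed by steps. There are two exceptions, in a component $v_0v_1\dots v_p$ that is a path with $p\ge2$. If the run begins with $v_0v_1$, the opening guesses $v_1\in Y$ with probability $3/5$. If it begins with $v_{p-1}v_p$, the opening guesses $v_{p-1}\in Y$ with probability $2/3$. This suffices also when the watched vertex is the leaf, since a leaf and its neighbour have opposite statuses.
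\item If the run is a whole cycle, choose its statuses with probability proportional to the product of the step probabilities around the cycle. The normalizing constant $\Sigma$ is the matrix trace of the product of the stochastic matrices $\left(\begin{smallmatrix}0&1\\1-\pi_e&\pi_e\end{smallmatrix}\right)$. The eigenvalues of this product are $1$ and its determinant. As the cycle is even, $\Sigma=1+\prod_e(1-\pi_e)$.
\end{itemize}
Let $\kappa(U,Y)$ be $-\log$ of the probability that all guesses agree with $Y$. It is a sum of terms: one for each opening and each step, $\log\Sigma$ for each whole-cycle run, and $1$ for each $4$-cycle.

\paragraph{Proof of (a) and (b).}
The experiment is a sequence of at most $|V(H)|$ binary choices. Their conditional probabilities can be computed in polynomial time, using products of the above matrices for whole cycles. Explore the tree of choices and abandon nodes of probability less than $2^{-\beta}$. At most $2^\beta$ nodes survive at each depth, and at most $2^\beta$ leaves survive. This proves (a).

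Moving one vertex into $U$ affects at most three openings, four steps and one term $\log\Sigma$. Each of these terms is less than $3$, which proves (b).

\paragraph{Proof of (c): the charging scheme.}
By linearity we may assume that $H$ is connected. For a single edge or a $4$-cycle, the expected cost is at most $|Y|/2$. Assume that $H$ is neither.

Let $\rho=\tau(1-\tau)\le1/4$, and recall that adjacent vertices lie in different parts. An edge is cut with probability $2\rho\le1/2$. If $v$ has degree $2$, a run begins with the edge leaving $v$ with probability $0$ when $v$ is tied, and with probability $\rho$ otherwise.

A step along $vw$ is made exactly when three consecutive edges $uv,vw,wz$ are cut. If neither $v$ nor $w$ is tied, this has probability $2\rho^2\le1/8$, or $0$ when $u$ and $z$ share a part. If exactly one of them is tied, the probability is $\rho\le1/4$. If both are tied, it is $2\rho\le1/2$.

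Let $v\in Y$ have successor $w$. Charge to $v$ the expected cost of the opening and of the step at the edge $vw$. If $w\notin Y$, also charge to $v$ the opening at the edge leaving $w$. A step from a vertex outside $Y$ costs nothing, and the predecessor of such a vertex is in $Y$. So every opening and step is paid for, except the opening at $v_0v_1$ when $H$ is a path and $v_0\notin Y$.

Suppose that $v$ and $w$ have degree $2$ and that the openings cost $1$. The charge of $v$ is then at most
\[
\begin{array}{ll}
\frac14+\frac14+\frac18\log\frac54&\text{if neither is tied and }w\notin Y,\\[2pt]
\frac14+\frac18\log5&\text{if neither is tied and }w\in Y,\\[2pt]
\frac14+\frac14&\text{if exactly one is tied},\\[2pt]
\frac12&\text{if both are tied}.
\end{array}
\]
The first two values both equal $\mu:=\frac18\log20$, and $0.54<\mu<0.5403$. So the charge is at most $\mu$.

\paragraph{Proof of (c): paths.}
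Let $H=v_0\dots v_p$ with $p\ge2$. We compare the total with $\mu|Y|$ at the two ends.

If $v_p\notin Y$, then $v_{p-1}\in Y$, and $v_{p-1}$ is charged at most $\frac14\log\frac32$. If $v_p\in Y$, then $v_{p-1}\notin Y$ and the opening at $v_{p-1}v_p$ costs $1+\log\frac32$. We leave the cost $1$ with $v_{p-2}$ and charge the rest, at most $\frac14\log\frac32$ in expectation, to $v_p$. The vertex $v_p$ has no other charge. In both cases we save at least $\mu-\frac14\log\frac32>0.39$.

If $v_0\notin Y$, the unpaid opening has expected cost at most $\frac12\log\frac53<0.38$. If $v_0\in Y$, its charge is at most $\frac12\log\frac52+\frac14<\mu+0.38$. The saving at the last end pays for the excess at the first, so $\mathbb E\kappa\le\mu|Y|$.

\paragraph{Proof of (c): cycles.}
It remains to pay for $\log\Sigma$ on an even cycle of length $p\ge6$. We show that its expected contribution is at most $1/32$.
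\begin{itemize}
\item If every edge has a tied end, it is at most $\frac12\log(1+2^{-6})<1/32$.
\item Suppose that some edge has no tied end, and that $p\ge8$ or some vertex is tied. All edges are cut with probability at most $1/8$, and $\prod_e(1-\pi_e)\le\max\{0.8^8,\,0.8^4/4\}<0.17$. The contribution is at most $\frac18\log1.17<1/32$.
\item Suppose that $p=6$ and no vertex is tied. If two opposite vertices share a part, some edge is always uncut. Otherwise all six parts are distinct, and all edges are cut with probability $2\rho^3\le1/32$. Moreover $\log\Sigma\le1$.
\end{itemize}
Since $|Y|\ge3$ and $3(\lambda-\mu)>1/32$, we obtain $\mathbb E\kappa\le\lambda|Y|$.
\end{proof}

\begin{lemma}\label{lem:sweep}
Let $\delta$ be fixed and sufficiently small. Consider an instance with label $b$ produced by Lemma~\ref{lem:reduce} for $\Delta=3$. In time $\psi^b2^{2\delta^{1/3}k}k^{O(1)}$ we can either find a feasible cover or conclude that there is none of size at most $b$.
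\end{lemma}
\begin{proof}
Let $m\le3/\delta^2$ be the number of parts, and put $\beta=\lceil\lambda b+\delta^{1/3}k\rceil$. Try each of the constantly many orderings $P_1,\dots,P_m$ of the parts. Let $U_i=P_1\cup\dots\cup P_i$, and compute the list $\mathcal Z_i$ of Lemma~\ref{lem:code}(a) for $U_i$ and $\beta$.

Start with the state $\emptyset$ at level $0$. Given a reached state $Z$ at level $i-1$, consider each $Y_i\in\cA_{P_i}$ that contains $Z\cap P_i$, and form
\[Z'=(Z\cup N_H(P_i\setminus Y_i))\setminus U_i .\]
Mark $Z'$ as reached at level $i$ if $Z'\in\mathcal Z_i$. This takes time $2^\beta2^{\delta k}k^{O(1)}$.

If level $m$ is reached, the chosen sets $Y_i$ form a feasible cover. Indeed, let $uv$ be an edge with $u\in P_i\setminus Y_i$, $v\in P_j$ and $i<j$. Then $v$ stays in the state from level $i$ to level $j-1$, so $v\in Y_j$.

Conversely, let $Y$ be a feasible cover of size at most $b$. The families $\cA_P$ are closed under subsets, so we may take $Y$ minimal. The choices $Y_i=Y\cap P_i$ produce the states $\tr_{U_i}(Y)$. It therefore suffices to find an ordering with $\kappa(U_i,Y)\le\beta$ for all $i$.

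Give each part an independent uniform number in $\{1,\dots,m^2\}$. With probability greater than $1/2$ these numbers are distinct. For a fixed $t$, let $U$ be the union of the parts whose number is at most $t$. We have $\sum_P(24|P|)^2\le576\cdot\delta k\cdot3k$. By Lemma~\ref{lem:code}(b),(c) and McDiarmid's inequality,
\[\Pr(\kappa(U,Y)>\beta)\le\exp(-\delta^{-1/3}/864).\]
There are at most $9\delta^{-4}$ values of $t$. For small $\delta$, the probability that any of them fails is less than $1/2$. So the required ordering exists.
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $\alpha$ and every $c>\psi$, DCOC on digraphs of independence number at most $\alpha$ can be solved in time $O^*(c^k)$. In particular, DCOC on semicomplete digraphs can be solved in time $O^*(1.466^k)$.
\end{theorem}
\begin{proof}
Take $\Delta=3$. Choose $\eta$, and then $\delta$, so small that Lemmas~\ref{lem:reduce} and~\ref{lem:sweep} apply and $\psi2^{\eta+2\delta^{1/3}}\le c$. If $k<\delta^{-2}$, use Theorem~\ref{thm:quad}. Otherwise apply Lemma~\ref{lem:sweep} to every instance produced by Lemma~\ref{lem:reduce}, and accept if a feasible cover is found. This is correct by items 3 and 4 of Lemma~\ref{lem:reduce}. The time is
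\[\sum_{b=0}^kO^*\bigl(\psi^{k-b}2^{\eta k}\cdot\psi^b2^{2\delta^{1/3}k}\bigr)=O^*(c^k).\qedhere\]
\end{proof}

\section{Lower Bounds on Tournaments}\label{sec:lower}

When $\ell$ is large, one deleted vertex can be placed in many positions, and its position can encode an entire row of a table. We exploit this to simulate the following problem. Its parameter is the \textbf{total arity} $w$, the sum of the arities of the constraints.

\problem{Table CSP}{Boolean variables and constraints. A constraint of arity $r\ge1$ is a list of $r$ variables and a relation $R\subseteq\{0,1\}^r$, given by its truth table of length $2^r$.}{Is there an assignment satisfying all constraints?}

\begin{lemma}\label{lem:hard}
There is a polynomial-time reduction from \textsc{Table CSP} to DCOC on tournaments with $k=5w-1$.
\end{lemma}
\begin{proof}
We first replace the constraints by a chain of inequalities, and then represent the chain by a tournament.

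\paragraph{The chain.}
Let $M$ be the sum of $2^r-1$ over all constraints. We construct literals $t_1,\dots,t_{2w}$ and sets $O_0,\dots,O_{2w}\subseteq\{0,\dots,M\}$ with $O_0=\{0\}$ and $O_{2w}=\{M\}$. Writing $z_i\in\{0,1\}$ for the value of $t_i$, an assignment will satisfy all constraints if and only if
\begin{equation}\label{eq:chain}
\text{there are $u_i\in O_i$ with }u_i\ge u_{i-1}+z_i\text{ for }1\le i\le2w.
\end{equation}

Consider one constraint $R(x_1,\dots,x_r)$. Use the literals $x_1,\dots,x_r,\bar x_r,\dots,\bar x_1$, in this order. Put $\val(y)=\sum_jy_j2^{r-j}$, and let $I_j$ be the set of multiples of $2^{r-j}$ in $[0,2^r-1]$. Define
\[O_r=\val(R),\qquad O_j=I_j,\qquad O_{2r-j}=\{2^r-1-i:i\in I_j\}\qquad(0\le j<r).\]
Let $y$ be the tuple of values of the variables, and suppose that the inequalities hold. For $j\le r$, the difference $u_j-u_{j-1}$ is a multiple of $2^{r-j}$ and is at least $y_j$. Hence $u_r\ge\val(y)$. The same argument from the other end gives $2^r-1-u_r\ge\sum_j(1-y_j)2^{r-j}$, that is, $u_r\le\val(y)$. Thus $\val(y)=u_r\in\val(R)$, and $y\in R$.

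Conversely, if $y\in R$, the inequalities are satisfied by
\[u_j=\sum_{i\le j}y_i2^{r-i},\qquad u_{2r-j}=2^r-1-\sum_{i\le j}(1-y_i)2^{r-i}\qquad(0\le j\le r).\]
The first and last sets of this chain are singletons. Concatenate the chains of all constraints, translating each so that it starts where the previous one ends. This gives \eqref{eq:chain}. A variable with $d$ occurrences in the constraints appears in the chain $d$ times with each sign.

\paragraph{The tournament.}
Put $k=5w-1$ and $\ell=4(M+k)$. Take a row of \textbf{ordinary} vertices, numbered from $1$ to $4w(\ell+1)-M-1$. The \textbf{joints} are the ordinary vertices with numbers
\[j(\ell+1)-u,\qquad 1\le j<4w,\quad u\in O_{\lceil j/2\rceil}.\]
For each $i$, insert a \textbf{token} for $t_i$ directly after the ordinary vertex $(2i-2)(\ell+1)+\ell/2$. Tokens are not joints. All arcs go forward along the row, except that the following pairs are joined by backward arcs:
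\begin{enumerate}
\item[(i)] consecutive vertices;
\item[(ii)] the two vertices on either side of a non-joint;
\item[(iii)] tokens for complementary literals.
\end{enumerate}
The tournament has $O(w(M+w))$ vertices, which is polynomial in the input size.

\paragraph{From an assignment to a solution.}
Suppose that \eqref{eq:chain} holds. Delete the $w$ tokens of false literals and the $4w-1$ joints $j(\ell+1)-u_{\lceil j/2\rceil}$. No remaining backward arc passes over a deleted joint. These joints divide the row into $4w$ pieces. Piece $2i-1$ has $\ell-(u_i-u_{i-1})+z_i\le\ell$ remaining vertices, and piece $2i$ has $\ell$. So we have a solution of size $k$.

\paragraph{From a solution to an assignment.}
Let $X$ be a solution with $|X|\le k$. Suppose that two tokens for complementary literals survive. At least $2(\ell+1)-4-k>\ell$ surviving ordinary vertices between them form a directed triangle with them, which is impossible. So for each variable, $X$ contains all its positive tokens or all its negative tokens. Thus $X$ contains at least $w$ tokens and at most $4w-1$ ordinary vertices.

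Call a maximal interval of deleted vertices a \textbf{break}, unless it consists of a single non-joint. Every break contains an ordinary vertex. The breaks divide the surviving vertices into \textbf{segments}. In a segment, consecutive survivors are joined by a backward arc of type (i) or (ii). If a segment had more than $\ell$ vertices, the arc from its first vertex to its last would complete a cycle through all of them. Hence every segment has at most $\ell$ vertices.

More than $(4w-1)\ell$ vertices survive, so there are at least $4w$ segments. It follows that there are exactly $4w-1$ breaks, that each contains exactly one ordinary vertex, and that no other ordinary vertex is deleted. It also follows that exactly $w$ tokens are deleted. We therefore obtain an assignment by declaring the literals of the surviving tokens true.

Let $j(\ell+1)-u'_j$ be the number of the ordinary vertex in the $j$th break, and put $u'_0=0$ and $u'_{4w}=M$. Segment $j$ contains $\ell-(u'_j-u'_{j-1})$ ordinary vertices, so
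\[0=u'_0\le u'_1\le\dots\le u'_{4w}=M .\]
By the choice of $\ell$, no deleted ordinary vertex is next to a token in the row. Hence every break is a single joint, and $u'_j\in O_{\lceil j/2\rceil}$. The token for $t_i$, if it survives, lies in segment $2i-1$. This gives $u'_{2i}\ge u'_{2i-1}\ge u'_{2i-2}+z_i$. So $u_i=u'_{2i}$ satisfies \eqref{eq:chain}.
\end{proof}

The lower bound now follows by the usual device of writing a vertex with logarithmically many bits (see \cite{FG}).

\begin{theorem}\label{thm:lower}
Unless $\mathrm{FPT}=\mathrm W[1]$, DCOC on tournaments cannot be solved in time $2^{o(k)}n^{O(1)}$.
\end{theorem}
\begin{proof}
Let $G$ be a graph on $\nu$ vertices in which we seek a clique of size $K$, where $2\le K\le\nu$. Represent each of the $K$ unknown vertices by $\lceil\log\nu\rceil$ Boolean variables. For each pair of unknowns, add a constraint saying that they encode adjacent vertices of $G$. Each table has at most $4\nu^2$ entries. Lemma~\ref{lem:hard} gives, in polynomial time, an equivalent tournament instance with $k\le5K^2\lceil\log\nu\rceil$.

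Run an algorithm of time $2^{k/s(k)}n^{O(1)}$ on this instance. If $s(k)\ge K^2$, the time is polynomial in $\nu$. Otherwise $k$ is bounded by a computable function of $K$. So the W[1]-complete problem \textsc{Clique} is fixed-parameter tractable.
\end{proof}

Theorem~\ref{thm:lower} concerns a fixed polynomial factor. If its degree may grow, we can say exactly when arbitrarily small bases are possible. A problem with parameter $p$ has \textbf{base one} if, for every $\varepsilon>0$, it has an $O^*(2^{\varepsilon p})$ algorithm, whose polynomial factor may depend on $\varepsilon$.

\begin{theorem}\label{thm:equiv}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] DCOC on tournaments has base one.
\item[(b)] For every fixed $\alpha$, DCOC on digraphs of independence number at most $\alpha$ has base one.
\item[(c)] \textsc{Table CSP} has base one.
\end{enumerate}
They all hold if, for every $\gamma>0$, there is an integer $K\ge1/\gamma$ such that $K$-cliques in $\nu$-vertex graphs can be detected in time $O(\nu^{\gamma K})$.
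\end{theorem}
\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Lemma~\ref{lem:hard}.

Assume (c), and let $\varepsilon>0$. Choose $\Delta$ with $\psi_\Delta\le2^{\varepsilon/4}$. Take an algorithm that solves instances $I$ of \textsc{Table CSP} in time $O(2^{\varepsilon w/(4\Delta^2)}|I|^C)$. Apply Lemma~\ref{lem:reduce} with $\eta=\varepsilon/4$ and $\delta\le\varepsilon/(4C)$; for $k<\delta^{-2}$ use Theorem~\ref{thm:quad} instead. Write each local cover instance with one variable per vertex and one constraint per edge and per part. Its total arity is at most $\Delta^2k$, and its size is at most $2^{\delta k}k^{O(1)}$. All instances are therefore solved in total time $O^*(2^{\varepsilon k})$. This proves (b).

For the last assertion we use the standard grouping argument \cite{CHKX}. Fix $\gamma$ and $K$. If some constraint has arity greater than $w/K$, then $2^w\le|I|^K$ and exhaustive search takes polynomial time. Otherwise distribute the constraints greedily into $K$ groups, each of total arity at most $2w/K$. Create a vertex for every satisfying assignment to the variables of each group, and join consistent assignments from different groups. This graph has at most $K2^{2w/K}$ vertices, and it has a $K$-clique exactly when $I$ is satisfiable. Building and testing it takes time $O^*(2^{4\gamma w})$. Hence (c) holds.
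\end{proof}

\section{Conclusions}\label{sec:con}

Assuming $\mathrm{FPT}\ne\mathrm W[1]$, the optimal dependence on $k$ for DCOC is single-exponential on every class of digraphs of bounded independence number that contains the tournaments. The best base remains open. We also do not know whether a base below $2$ can be combined with the factor $n^2$ on semicomplete digraphs.

The preprint version of \cite{BEGWY} asks about semicomplete multipartite and quasi-transitive digraphs. On the first class DCOC is W[1]-hard, by a variant of the split graph construction of \cite{DDH}. Let $G$ be a graph with more than $k\ge2$ vertices and at least $\binom k2$ edges. On $V(G)\cup E(G)$, take all arcs leaving vertices of $V(G)$, and the arcs from each edge to its two ends. Deleting $k$ elements detaches $\binom k2$ further elements from the strong component containing the rest of $V(G)$ exactly when the deleted set is a $k$-clique of $G$. So one may take $\ell=|V(G)|+|E(G)|-k-\binom k2$. We leave the quasi-transitive case open.

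\end{document}
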